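\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Di}{\lozenge}
\newcommand{\DiM}{\lozenge^*}
\newcommand{\BoxM}{\Box^*}
\newcommand{\Div}{\lozenge^\vee}
\newcommand{\LS}[1]{\mathrm{S#1}}
\newcommand{\PN}{\mathrm{PN}}
\newcommand{\Tack}{\mathrm{Tack}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\bh}{\boldsymbol{bh}}
\newcommand{\rp}{\boldsymbol{rp}}
\newcommand{\presym}{\boldsymbol{presym}}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Log}{Log}

\title{On pre-local tabularity above products of finite height:\\ a short proof}
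\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapirovsky and Sliusarev proved that an extension of finite height of the
logic of products of preorders with Noetherian skeletons is either locally
tabular, or contained in $\LS5\times\LS5$ or in one of three logics of tacks.
We give a short self-contained proof of this theorem. It consists of a few
computations in one modal algebra, which is infinite but has only finite proper
quotients. Pre-local tabularity of $\LS5\times\LS5$, which the original proof
takes from the literature, is obtained as a corollary.
\end{abstract}

\section{Introduction}

A modal logic is \emph{locally tabular} if all its finitely generated algebras
are finite. The maximal logics that lack this property are called
\emph{pre-locally tabular}.

Above $\LS4$, local tabularity is equivalent to finite height
\cite{Seg71,Mak75}. Above $\LS4\times\LS4$ this fails, since $\LS5\times\LS5$
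has height $1$ and is not locally tabular \cite[Theorem~2.1.11]{HMT}.
N.~Bezhanishvili \cite{Bez02} proved that $\LS5\times\LS5$ is pre-locally
tabular. A second example, the logic $\Tack_1$, was found in \cite{SS24}, and
Meadors \cite{Mea24} characterized local tabularity above $\LS4[h]\times\LS5$.
Shapirovsky and Sliusarev \cite{SS25} then settled the case of finite height
above the logic $\PN$ of products with Noetherian skeletons. They showed that
every such logic is locally tabular or is contained in one of $\LS5\times\LS5$,
$\Tack_1$, $\Tack_2$, $\Tack_{12}$. Consequently, these four are all the
pre-locally tabular logics above the products $\LS4[h]\times\LS4[l]$.

We give a simpler proof of this result (Theorem~\ref{thm:main}). The proof in
\cite{SS25}, the only earlier one we know of, has two stages. First, a
definable infinite cluster is located in a finitely generated canonical frame.
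This uses K\"onig's lemma, a definability theorem for points, and a result of
\cite{Sha21} on the points of bounded depth. Second, the logic of this cluster
is identified by means of the axiomatization of $\LS5\times\LS5$ and
Bezhanishvili's theorem, and Jankov--Fine formulas provide p-morphisms onto
finite squares.

We use none of these tools. We take a finitely generated infinite algebra all
of whose proper quotients are finite. The axiom of finite height gives it a
least non-zero closed element $c$, which plays the role of the root cluster.
Below $c$, the fixed points of each modality form an infinite Boolean algebra.
A partition of $c$ in one of these algebras and a partition in the other are
the rows and the columns of the required square. The whole argument is in
Sections~\ref{sec:alg} and~\ref{sec:main}.

Several ideas are borrowed. The presymmetry formulas, the use of the
Church--Rosser axiom at the root cluster, and the resulting four cases come
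from \cite{SS25}. The existence of the quotient just described is a general
fact due to Rival and Sands \cite{RS78}; it is what allows us to avoid both
induction on height and estimates of size. That a bound on one of the two
dimensions forces finiteness is the idea behind the theorem of \cite{Bez02}.
Reductions of local finiteness to subdirectly irreducible algebras or to
clusters are familiar from \cite{Bez01,SS16}. We include proofs of all these
facts in the form in which the theorem needs them.

\section{Preliminaries}

\subsection{Logics and algebras}

See \cite{CZ} for the basic notions. By a \emph{logic} we mean a normal modal
logic with two modalities $\Di_1,\Di_2$. A \emph{modal algebra} is a Boolean
algebra with two operations $\Di_1,\Di_2$ that preserve $0$ and $\vee$. We
write $\Box_i$ for $\neg\Di_i\neg$, $a-b$ for $a\wedge\neg b$, and $[0,a]$ for
the Boolean algebra of elements below $a$. An \emph{$L$-algebra} is a modal
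algebra in which all formulas of $L$ take the constant value~$1$. Subalgebras
and quotients of $L$-algebras are $L$-algebras. A logic $L$ is locally tabular
iff every finitely generated $L$-algebra is finite; equivalently, for each
$k<\omega$, there are finitely many formulas in $k$ variables up to equivalence
in $L$.

For a frame $F=(X,R_1,R_2)$, $\Alg F$ is the powerset algebra of $X$ with
$\Di_iY=R_i^{-1}[Y]$. The frame $F$ and the algebra $\Alg F$ validate the same
formulas.

\subsection{Products}

The \emph{product} of preorders $(X,\le)$ and $(Y,\le)$ is the frame on
$X\times Y$ with
\[
(x,y)\,R_1\,(x',y')\iff x\le x'\text{ and }y=y',\qquad
(x,y)\,R_2\,(x',y')\iff x=x'\text{ and }y\le y'.
\]
The logic of all such products is $\LS4^2$, and the logic of products of
equivalence relations is $\LS5^2$. For $\{i,j\}=\{1,2\}$, every product of
preorders validates
\begin{equation}\label{eq:axioms}
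p\to\Di_ip,\qquad \Di_i\Di_ip\to\Di_ip,\qquad
\Di_1\Di_2p\leftrightarrow\Di_2\Di_1p,\qquad \Di_j\Box_ip\to\Box_i\Di_jp.
\end{equation}
The last formula is the \emph{Church--Rosser axiom}. Put $\DiM=\Di_1\Di_2$ and
$\BoxM=\neg\DiM\neg$. In a product, $\DiM$ corresponds to the coordinatewise
preorder $R=R_1\circ R_2$.

An element $a$ of an $\LS4^2$-algebra is \emph{$i$-closed} if $\Di_ia\le a$
(equivalently, $\Di_ia=a$), and \emph{closed} if it is both $1$-closed and
$2$-closed. Meets and joins of two $i$-closed elements are $i$-closed. By
\eqref{eq:axioms}, for every $a$ the element $\Di_ia$ is $i$-closed, and
$\DiM a$ is the least closed element above $a$.

A \emph{rectangle} is a product of two universal relations. For $0<m<\omega$,
the \emph{square} $\boldsymbol m\times\boldsymbol m$ is the rectangle on the
set $\{(s,t)\mid s,t<m\}$. The next classical fact is needed only to recognize
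one of the four logics as $\LS5^2$. A proof is recalled in the Appendix.

\begin{proposition}[\cite{Seg73}]\label{prop:squares}
$\LS5^2=\Log\{\boldsymbol m\times\boldsymbol m\mid 0<m<\omega\}$.
\end{proposition}

\subsection{Finite height}

The \emph{skeleton} of a preorder is the poset of its clusters, and its
\emph{height} is the supremum of the sizes of finite chains in the skeleton.
For a product, these notions refer to $R$. Height at most $n$ is expressed by
the formula $\bh_n$ \cite{Seg71}, where
\[
\bh_0=\bot,\qquad \bh_{n+1}=p_{n+1}\to\BoxM(\DiM p_{n+1}\vee\bh_n).
\]
A logic $L\supseteq\LS4^2$ is \emph{of finite height} if it contains some
$\bh_n$. The logic of products of preorders of heights at most $h$ and $l$ is
$\LS4[h]\times\LS4[l]$; it contains $\bh_{h+l}$.

\section{Finitely generated algebras of logics of finite height}\label{sec:alg}

An algebra is \emph{just infinite} if it is infinite and its quotient by any
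congruence other than equality is finite.

\begin{lemma}[\cite{RS78}]\label{lem:ji}
Every infinite finitely generated modal algebra $A$ has a just infinite
quotient.
\end{lemma}

\begin{proof}
By Zorn's lemma, it is enough to show that the union $\theta$ of a non-empty
chain of congruences with infinite quotients has an infinite quotient. Suppose
that $A/\theta$ is finite. Take a finite set $S\subseteq A$ that contains
$0$, $1$ and the generators, and meets every $\theta$-class. The result of
applying a basic operation to elements of $S$ is $\theta$-equivalent to an
element of $S$. These finitely many equivalences already hold modulo some
member $\eta$ of the chain. So the image of $S$ in $A/\eta$ is a subalgebra
containing the generators. Hence $A/\eta$ is finite, a contradiction.
\end{proof}

\begin{proposition}\label{prop:root}
Let $L\supseteq\LS4^2$ be a logic of finite height that is not locally tabular.
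Then there is an infinite finitely generated $L$-algebra $A$ with a least
non-zero closed element $c$ such that $[0,\neg c]$ is finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ji}, there is a just infinite finitely generated $L$-algebra
$A$.

Let $d\neq0$ be closed. Since $\Di_i(a\wedge d)\le d$, we have
$\Di_ia-d=\Di_i(a-d)-d$. So the equation $a-d=b-d$ defines a congruence. It
identifies $d$ with $0$, and its classes correspond to the elements of
$[0,\neg d]$. Hence $[0,\neg d]$ is finite. It follows that no two non-zero
closed elements $d,d'$ are disjoint: otherwise $a=(a-d)\vee(a-d')$ for all $a$,
and $A$ would be finite.

Since $A$ refutes $\bh_0$, for some $n$ it refutes $\bh_n$ and validates
$\bh_{n+1}$. Let $e\ne0$ be a value of $\neg\bh_n$, and let $d\neq 0$ be
closed. The variable $p_{n+1}$ does not occur in $\bh_n$, so we may give it the
value $d$. Then $\bh_{n+1}$ yields
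\[
d\le\BoxM(d\vee\neg e)=\neg\DiM(e-d).
\]
Thus the closed element $\DiM(e-d)$ is disjoint from $d$, and so it is $0$.
Hence $e\le d$, and $\DiM e\le d$. Therefore $c=\DiM e$ is the least non-zero
closed element, and we have seen that $[0,\neg c]$ is finite.
\end{proof}

\section{Pre-local tabularity above $\PN$}\label{sec:main}

\begin{definition}[\cite{SS25}]
$\PN$ is the logic of those products of two preorders whose skeleton is
Noetherian, that is, in which every non-empty set of clusters has a maximal
element. For $i=1,2$, put
\[
\presym_i\;=\;q\to\DiM\bigl(q\wedge\BoxM(p\to\Box_i(q\to\Di_ip))\bigr).
\]
\end{definition}

Clearly, $\LS4^2\subseteq\PN\subseteq\LS4[h]\times\LS4[l]$ for all finite
$h,l$.

\begin{lemma}[\cite{SS25}]\label{lem:presym}
$\presym_1$ and $\presym_2$ belong to $\PN$.
\end{lemma}

\begin{proof}
Let $x\models q$ in a model on a product with a Noetherian skeleton. Among the
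$R$-successors of $x$ that satisfy $q$, choose $y$ whose cluster is maximal.
Suppose that $y\,R\,z\,R_i\,w$, $z\models p$, and $w\models q$. By maximality
$w\,R\,y$, and so $w\,R\,z$. As $z$ and $w$ can differ only in the $i$th
coordinate, $w\,R_i\,z$. Hence $w\models\Di_ip$, as required.
\end{proof}

\subsection{Squares and tacks}

Informally, the element $c$ below is a cluster, $u$ is the finite part of the
frame above it, and $B_1$, $B_2$ consist of unions of its rows and of its
columns.

\begin{proposition}\label{prop:grid}
Let $A$ be an infinite finitely generated $\PN$-algebra with a least non-zero
closed element $c$. Put $u=\neg c$, and assume that $[0,u]$ is finite. For
$i=1,2$, let $B_i$ be the set of $i$-closed elements below $c$. Then:
\begin{enumerate}[(a)]
\item\label{it:bool} $B_i$ is a Boolean subalgebra of $[0,c]$, and
\begin{equation}\label{eq:meet}
\Di_i(a\wedge b)=\Di_ia\wedge b\qquad\text{for all }a\le c\text{ and }b\in B_i;
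\end{equation}
\item\label{it:inf} $B_i$ is infinite;
\item\label{it:top} $\Di_iu$ is $u$ or $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Observe that $c\wedge\Di_ia\in B_i$ for every $a\in A$.

\smallskip
\ref{it:bool} The set $B_i$ contains $0$ and $c$ and is closed under meets and
joins. Let $b\in B_i$, and put $z=b\wedge\Di_i(c-b)$. For $p=b$ and $q=c$, the
formula $\presym_i$ says that $c\le\DiM(c-\DiM z)$. Hence $c\not\le\DiM z$, and
so $z=0$ by the minimality of $c$. Since also $\Di_i(c-b)\le c$, we get
$c-b\in B_i$.

For $a\le c$, the element $\Di_ia$ is the join of $\Di_i(a\wedge b)\le b$ and
$\Di_i(a-b)\le c-b$. Taking the meet with $b$ gives \eqref{eq:meet}.

\smallskip
\ref{it:inf} Suppose that $B_1$ is finite; the case of $B_2$ is symmetric. Let
$D$ be the Boolean subalgebra of $A$ generated by $B_1$, $[0,u]$, and a finite
generating set of $A$. Let $E$ be the Boolean subalgebra generated by $D$ and
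$\{\Di_2d\mid d\in D\}$. Both are finite. We show that $E$ is closed under
$\Di_1$ and $\Di_2$. Then $E=A$, a contradiction.

For every $a\in A$ we have $\Di_1a=(c\wedge\Di_1a)\vee(u\wedge\Di_1a)\in D$.
For $\Di_2$, it suffices to consider an atom $e$ of $E$. If $e\le u$, then
$e\in D$, and so $\Di_2e\in E$. Otherwise $e\le c$, and $e$ is the meet of an
element $d\in D$ below $c$ and of elements of the forms $c\wedge\Di_2d'$ and
$c-\Di_2d'$ with $d'\in D$. By \ref{it:bool}, $e=d\wedge b$ for some
$b\in B_2\cap E$, and $\Di_2e=\Di_2d\wedge b\in E$.

\smallskip
\ref{it:top} By \ref{it:bool}, the element $\Box_ic=c-(c\wedge\Di_iu)$ is in
$B_i$. For $j\ne i$, the Church--Rosser axiom gives
$\Di_j\Box_ic\le\Box_i\Di_jc=\Box_ic$. So $\Box_ic$ is closed and lies below
$c$, and thus it is $c$ or $0$. Its complement is $\Di_iu$.
\end{proof}

\begin{definition}
Let $I\subseteq\{1,2\}$ and $0<m<\omega$. Put
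$T_\emp(m)=\boldsymbol m\times\boldsymbol m$. For $I\ne\emp$, the \emph{tack}
$T_I(m)$ is obtained from $\boldsymbol m\times\boldsymbol m$ by adding a new
point $\Top$, the pair $(\Top,\Top)$ to both relations, and all the pairs
$((s,t),\Top)$ to $R_i$ for each $i\in I$. Let
\[
L_I=\Log\{T_I(m)\mid 0<m<\omega\}.
\]
\end{definition}

The logics $L_{\{1\}}$, $L_{\{2\}}$, $L_{\{1,2\}}$ are the logics $\Tack_1$,
$\Tack_2$, $\Tack_{12}$ of \cite{SS25}, and $L_\emp=\LS5^2$ by
Proposition~\ref{prop:squares}.

\begin{theorem}\label{thm:main}
If a logic $L\supseteq\PN$ of finite height is not locally tabular, then it is
contained in one of $\LS5^2$, $\Tack_1$, $\Tack_2$, $\Tack_{12}$.
\end{theorem}

\begin{proof}
Take $A$ and $c$ from Proposition~\ref{prop:root}, and $u,B_1,B_2$ as in
Proposition~\ref{prop:grid}. Put $I=\{i\mid\Di_iu\ne u\}$. By
Proposition~\ref{prop:grid}\ref{it:top},
\begin{equation}\label{eq:top}
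\Di_iu=1\ \text{ for } i\in I,\qquad \Di_iu=u\ \text{ for } i\notin I.
\end{equation}
Since $c\not\le u$, the element $u$ is closed only if it is $0$. So $I=\emp$
iff $u=0$.

Let $0<m<\omega$. The Boolean algebras $B_2$ and $B_1$ are infinite, so there
are two partitions of $c$ into non-zero elements,
$a_0,\dots,a_{m-1}\in B_2$ and $b_0,\dots,b_{m-1}\in B_1$. The elements
$\Di_1a_s=\DiM a_s$ and $\Di_2b_t=\DiM b_t$ are closed, non-zero, and below
$c$, so they equal $c$. Put $e_{st}=a_s\wedge b_t$. By \eqref{eq:meet},
\begin{equation}\label{eq:square}
\Di_1e_{st}=b_t=\bigvee_{s'<m}e_{s't},\qquad
\Di_2e_{st}=a_s=\bigvee_{t'<m}e_{st'}.
\end{equation}
In particular, $e_{st}\ne0$. So the elements $e_{st}$, together with $u$ when
$I\ne\emp$, partition $1$ into non-zero elements. Hence
$\{(s,t)\}\mapsto e_{st}$, $\{\Top\}\mapsto u$ extends to a Boolean embedding
of $\Alg T_I(m)$ into $A$. By \eqref{eq:top} and \eqref{eq:square}, it
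preserves $\Di_1$ and $\Di_2$ on atoms, and so on all elements. Thus $T_I(m)$
validates $L$ for every $m$, that is, $L\subseteq L_I$.
\end{proof}

\subsection{Corollaries}

The classification in \cite{SS25} follows from the theorem and three simple
properties of the logics $L_I$, also noted there.

\begin{proposition}\label{prop:four}
For all $I,J\subseteq\{1,2\}$:
\begin{enumerate}[(a)]
\item $L_I$ contains $\LS4[2]\times\LS4[2]$, so it extends $\PN$ and is of
finite height;
\item $L_I$ is not locally tabular;
\item if $L_I\subseteq L_J$, then $I=J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $i=1,2$, let $F_i$ be the $m$-element cluster, with one more point
placed above it if $i\in I$. In $F_1\times F_2$, the complement of the square
$\boldsymbol m\times\boldsymbol m$ is upward closed, and a point of the square
has an $R_i$-successor in the complement iff $i\in I$. So collapsing the
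complement to $\Top$ is a p-morphism onto $T_I(m)$.

(b) We adapt the classical example for $\LS5^2$. Put $\lambda_0=p$ and
$\lambda_{n+1}=p\wedge\Di_1(\neg p\wedge\Di_2\lambda_n)$. In $T_I(m)$, let $p$
define the set $\{(s,t)\mid t\le s\}$. If $\lambda_n$ defines
$\{(s,t)\mid n\le t\le s\}$, then $\neg p\wedge\Di_2\lambda_n$ defines
$\{(s,t)\mid n\le s<t\}$, and $\lambda_{n+1}$ defines
$\{(s,t)\mid n+1\le t\le s\}$. So $\lambda_0,\dots,\lambda_m$ define distinct
sets. As $m$ is arbitrary, the formulas $\lambda_n$ are pairwise non-equivalent
in $L_I$.

(c) If $i\notin I$, then $R_i$ is an equivalence in each $T_I(m)$, with
non-trivial classes for $m>1$. If $i\in I$, then every point $R_i$-sees $\Top$,
which sees only itself. Hence $L_I$ contains $p\to\Box_i\Di_ip$ iff
$i\notin I$, and contains $\Box_i\Di_ip\to\Di_i\Box_ip$ iff $i\in I$.
\end{proof}

\begin{corollary}\label{cor:four}
The pre-locally tabular extensions of $\PN$ of finite height are exactly
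$\LS5^2$, $\Tack_1$, $\Tack_2$, and $\Tack_{12}$. These four distinct logics
are also exactly the pre-locally tabular logics that extend some
$\LS4[h]\times\LS4[l]$ with $h,l<\omega$, and every extension of such a product
is locally tabular or is contained in one of them.
\end{corollary}

\begin{proof}
Let $L\supseteq L_I$ be not locally tabular. By Theorem~\ref{thm:main},
$L\subseteq L_J$ for some $J$. Then $I=J$ by Proposition~\ref{prop:four}, and
$L=L_I$. So each $L_I$ is pre-locally tabular. Conversely, a pre-locally
tabular extension of $\PN$ of finite height is contained in some $L_I$, which
is not locally tabular, and so coincides with it. For the second statement,
recall that $\LS4[h]\times\LS4[l]$ extends $\PN$ and is of finite height, and
that $L_I\supseteq\LS4[2]\times\LS4[2]$.
\end{proof}

The case of $\LS5^2$ in this corollary is the theorem of \cite{Bez02}.

Finally, we recover the axiomatic criterion of \cite{SS25}. Write $\Div\varphi$
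for $\Di_1\varphi\vee\Di_2\varphi$, and let $\rp_m$ be the formula
\begin{multline*}
p_0\wedge\Div(p_1\wedge\Div(p_2\wedge\dots\wedge\Div p_{m+1})\dots)\;\to\\
\bigvee_{i<j\le m+1}(\Div)^i(p_i\wedge p_j)\;\vee
\bigvee_{i<j\le m}(\Div)^i(p_i\wedge\Div p_{j+1}).
\end{multline*}
It is valid in a frame iff every $(R_1\cup R_2)$-path $x_0,\dots,x_{m+1}$
repeats a point or has a shortcut from $x_i$ to $x_{j+1}$ with $i<j\le m$.

\begin{corollary}
A logic $L\supseteq\PN$ is locally tabular iff it contains $\bh_n$ and $\rp_m$
for some $n,m<\omega$.
\end{corollary}

\begin{proof}
By \cite[Theorems~3.7 and~7.3]{SS16}, a locally tabular unimodal logic is
pretransitive, has finite height with respect to its master modality, and
contains a unimodal formula $\rp_m$. Applied to the $\Div$-fragment of $L$,
whose master modality is $\DiM$, this gives `only if'.

For `if', note that in the path $(0,0),(0,1),(1,1),(1,2),(2,2),\dots$ only
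consecutive points share a coordinate. So $\rp_m$ fails in all sufficiently
large frames $T_I(k)$ and belongs to no $L_I$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{HMT71}

\bibitem[Bez01]{Bez01} G.~Bezhanishvili, \emph{Locally finite varieties},
Algebra Universalis \textbf{46} (2001), 531--548.

\bibitem[Bez02]{Bez02} N.~Bezhanishvili, \emph{Varieties of two-dimensional
cylindric algebras. Part~I: Diagonal-free case}, Algebra Universalis
\textbf{48} (2002), 11--42.

\bibitem[CZ97]{CZ} A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Oxford
University Press, 1997.

\bibitem[HMT71]{HMT} L.~Henkin, J.~D. Monk, and A.~Tarski, \emph{Cylindric
algebras, Part~I}, North-Holland, 1971.

\bibitem[Mak75]{Mak75} L.~Maksimova, \emph{Modal logics of finite slices},
Algebra i Logika \textbf{14} (1975), 304--319.

\bibitem[Mea24]{Mea24} C.~Meadors, \emph{Local tabularity in MS4 with Casari's
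axiom}, arXiv:2412.01026.

\bibitem[RS78]{RS78} I.~Rival and B.~Sands, \emph{A note on the congruence
lattice of a finitely generated algebra}, Proc. Amer. Math. Soc. \textbf{72}
(1978), 451--455.

\bibitem[Seg71]{Seg71} K.~Segerberg, \emph{An essay in classical modal logic},
Uppsala University, 1971.

\bibitem[Seg73]{Seg73} K.~Segerberg, \emph{Two-dimensional modal logic},
J. Philos. Logic \textbf{2} (1973), 77--96.

\bibitem[Sha21]{Sha21} I.~B. Shapirovsky, \emph{Glivenko's theorem, finite
height, and local tabularity}, Journal of Applied Logics \textbf{8} (2021),
2333--2348.

\bibitem[SS16]{SS16} I.~Shapirovsky and V.~Shehtman, \emph{Local tabularity
without transitivity}, Advances in Modal Logic, vol.~11, College Publications,
2016, 520--534.

\bibitem[SS24]{SS24} I.~B. Shapirovsky and V.~V. Sliusarev, \emph{Locally
tabular products of modal logics}, arXiv:2404.01670.

\bibitem[SS25]{SS25} I.~B. Shapirovsky and V.~V. Sliusarev, \emph{On pre-local
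tabularity above $\LS4\times\LS4$}, arXiv:2506.20874.

\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:squares}]
The argument is standard. Squares validate $\LS5^2$ by definition. Let
$\varphi\notin\LS5^2$. Passing to a generated submodel, we may assume that
$\varphi$ is refuted in a model on a rectangle $X\times Y$. The \emph{colour}
of a point is the set of subformulas of $\varphi$ true at it. Let $n$ be the
number of colours that occur. For each line $\{x\}\times Y$, take the set of
colours on it, and let $\mathcal U$ be the finite family of these sets. Define
$\mathcal V$ in the same way from the lines $X\times\{y\}$.

Any two lines of different directions meet. So for $U\in\mathcal U$ and
$V\in\mathcal V$ the set $U\cap V$ is non-empty, and we can fix a surjection
$f_{UV}\colon\mathbb Z_n\to U\cap V$. In the finite rectangle
$(\mathcal U\times\mathbb Z_n)\times(\mathcal V\times\mathbb Z_n)$, give the
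point $((U,s),(V,t))$ the colour $f_{UV}(s+t)$, and evaluate the variables
according to the colours. The colours of the $R_2$-successors of this point
form the set $\bigcup_{V'\in\mathcal V}(U\cap V')=U$. Likewise, the colours of
its $R_1$-successors form $V$.

A subformula $\Di_2\psi$ belongs to a given colour in $U$ iff $\psi$ belongs to
some colour in $U$, and the same holds for $\Di_1\psi$ and $V$. By induction on
subformulas, each point of the new model satisfies exactly the subformulas in
its colour. All $n$ colours occur, so $\varphi$ is refuted in a finite
rectangle, and this rectangle is a p-morphic image of a finite square.
\end{proof}

\end{document}
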